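# A Short Calculation of the Cohomology of the McLaughlin Group, with a Correction

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

The McLaughlin group $McL$ and its subgroup $PSU_4(3)$ share a Sylow 2-subgroup $H$ of order $2^7$. It contains just two elementary abelian subgroups of order 16. Adem and Milgram [AM1] described the mod 2 cohomology of both simple groups by restricting to these two subgroups, and deduced the cohomology of the maximal subgroup $3{\cdot}McL{:}2$ of the Lyons group.

This note gives a much shorter calculation, and it shows that **Theorems A, B and C of [AM1] are false as stated**. A nilpotent generator of degree 17 is missing, and one generator of degree 18 should be removed. So we do not prove the printed statements. We prove corrected ones, which determine the same objects in every degree. (All references to [AM1] are to its arXiv version.)

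We write $P=\mathbb F_2[d_8,d_{12}]$, where $d_8,d_{12}$ are Stiefel–Whitney classes restricting to the Dickson invariants of these degrees on each $2^4$. The symbol $P(a,b,\dots)$ means the free $P$-module on the listed generators, and subscripts are degrees.

THEOREM A: *There is an exact sequence of $P$-modules*
$$0\to P(a_2,a_7,a_{11},a_{14},a_{17})\to H^*(PSU_4(3))\to H^*(2^4)^{\mathcal A_6}\oplus H^*(2^4)^{\mathcal A_6}\to P(1,\bar w_3,b_{15})\to 0.$$

THEOREM B: *There is an exact sequence of $P$-modules*
$$0\to P(a_7,a_{11},a_{17})\to H^*(McL)\to H^*(2^4)^{\mathcal A_7}\oplus H^*(2^4)^{\mathcal A_7}\to P\to 0.$$
*The map to $P$ is the difference of the restrictions to the intersection of the two $2^4$'s.*

THEOREM C: *The spectral sequence of the extension $McL{:}2$ collapses, and additively*
$$H^*(3{\cdot}McL{:}2)\cong P(a_7,a_{11},a_{17})\oplus H^*(2^4)^{\mathcal A_7}\oplus P[e_1](1,a_7,a_{11},a_{17})e_1,$$
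*where $e_1$ comes from the quotient of order two.*

In [AM1] the class $a_{17}$ is absent throughout. In its place there is an extra generator of degree 18 in each cokernel, and in the last summand of Theorem C. In §6 we locate the omission and confirm, independently of our calculation, that the printed sequences cannot be exact.

The argument in [AM1] starts from the cohomology of $H$, $M_{22}$, $M_{23}$ and $SU_4(3)$ and from explicit rings of $\mathcal A_6$- and $\mathcal A_7$-invariants. It then uses an Eilenberg–Moore spectral sequence, Bockstein spectral sequences and a double coset decomposition. None of these is needed here. We compute one Koszul complex for the subgroup $S=Syl_2(L_3(4))$ (§2), pass to $H$ by comparing two Poincaré series (§3), and reach both simple groups at once by transfer (§4). Apart from textbook cohomology, the only input is the list of Atlas facts in §1.

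Several ingredients have earlier sources. The ring $H^*(S)$ was computed in [AM3] and [Ma], and §2 only rederives what we need of it. That $\sigma$-invariant classes of $S$ extend to $H=S{:}\langle\sigma\rangle$ is in [AM2]; we reprove it by a count in the style of Smith theory. Lemma 4.1 uses the transfer argument behind the Cárdenas–Kuhn theorem [AM5]. Obtaining $d_8,d_{12}$ as Stiefel–Whitney classes is an idea from [AM1]. Groups of this size are also within reach of machine calculation [KGE]. We have not seen machine output for $McL$, and the discrepancy may already be visible there.

## §1 Preliminaries on Subgroups and Transfer

We take the following from the Atlas [Co].

* $McL$ contains $P\Sigma L_3(4)$ and $PSU_4(3)$ with odd index, and $PSU_4(3)$ contains $L_3(4)$.
* $McL$ has two classes of maximal subgroups $2^4{:}\mathcal A_7$, which are fused in $McL{:}2$. The group $PSU_4(3)$ has two classes of maximal subgroups $2^4{:}\mathcal A_6$.
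* $McL$ has one class of involutions, with centralizer $2{\cdot}\mathcal A_8$. The non-central involutions of $2{\cdot}\mathcal A_8$ form one class, of size 210.
* $McL{:}2$ has a real representation of degree 22 in which the involutions of $McL$ have trace 6. It also has an outer involution $\tau$ with centralizer $2\times M_{11}$.

Let $S=\mathbb F_4^3$ with product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
Let $\sigma$ act by squaring coordinates. Then $H=S{:}\langle\sigma\rangle$ is a Sylow 2-subgroup of $P\Sigma L_3(4)$, hence of $McL$, and we choose $PSU_4(3)$ to contain it. Put
$$V_1=\{(a,0,c)\},\qquad V_2=\{(0,b,c)\},\qquad Z=V_1\cap V_2=Z(S),\qquad W_i=V_i^\sigma\times\langle\sigma\rangle.$$

Every involution of $S$ lies in $V_1\cup V_2$, and an element of $V_i-Z$ has centralizer $V_i$ in $S$. Since $S/Z$ and $Z$ are free $\mathbb F_2\langle\sigma\rangle$-modules, every involution of $H-S$ is conjugate to $\sigma$. Therefore each elementary abelian subgroup of $H$ is $H$-conjugate into one of $V_1,V_2,W_1,W_2$. In particular $V_1$ and $V_2$ are the only $2^4$'s in $H$.

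From now on $(G,L)$ is $(McL,\mathcal A_7)$ or $(PSU_4(3),\mathcal A_6)$. By the second Atlas fact, $V_1$ and $V_2$ are not conjugate in $G$ and $N_G(V_i)=V_i{:}L$. The simple group $L$ acts faithfully on $V_i$, since $V_i$ is not central in $H$.

A *family* on a finite group $X$ is a choice of $f_A\in H^*(A)$ for each elementary abelian 2-subgroup $A\subset X$, compatible with restriction and with conjugation in $X$. We write $\mathrm{rad}(X)$ for the ideal of classes in $H^*(X)$ which vanish on all such $A$. By Quillen's theorem it is the nilradical.

LEMMA 1.1: *Every elementary abelian 2-subgroup of $G$ is conjugate into $V_1$ or $V_2$. Any two classes $f_i\in H^*(V_i)^L$ with $f_1|_Z=f_2|_Z$ extend to a family on $G$.*

PROOF: The image of $W_i$ in $N_G(V_i)/V_i=L$ has order two, and $L$ has a single class of involutions. So $W_i$ is conjugate into $S$, which gives the first statement.

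For the second we use Burnside's argument. Suppose $A\subset V_i\cap gV_jg^{-1}$. After multiplying $g$ on the left by an element of $C_G(A)$, we may assume that $V_i$ and $gV_jg^{-1}$ lie in a common Sylow 2-subgroup. That subgroup normalizes $V_i$, so it is $nHn^{-1}$ with $n\in N_G(V_i)$. Then $g=nm$ with $m\in N_G(V_j)$, and $n^{-1}An\subset V_i\cap V_j$. Since $f_i$ and $f_j$ agree on $V_i\cap V_j$, conjugation by $g$ pulls $f_j$ back to $f_i|_A$. Thus pulling back $f_1$ or $f_2$ along conjugations gives a well-defined family. ∎

LEMMA 1.2: *The group $N=N_G(Z)$ equals $N_G(S)$ and normalizes $V_1$ and $V_2$. We have $N/S=T{:}\langle\sigma\rangle$, where $T$ is a group of pairs $(s_1,s_2)\in(\mathbb F_4^\times)^2$ acting on $V_1/Z$, $V_2/Z$, $Z$ by the scalars $s_1$, $s_2$, $s_1s_2$. For $McL$ all nine pairs occur. For $PSU_4(3)$ the pairs are the three with $s_1=s_2$.*

PROOF: In $McL$ we have $|C_G(Z)|=40320/210=192$, so $|N|\le 1152$. The group $N_G(V_i)$ has order 40320 and permutes the 35 four-groups in $V_i$, so $|N\cap N_G(V_i)|\ge1152$. Hence $|N|=1152$, and $N$ normalizes $V_1$, $V_2$ and $S=V_1V_2$. Conversely $N_G(S)$ normalizes $Z$. Intersecting with $PSU_4(3)$ gives the first sentence for that group too. There $N/V_1$ is the normalizer $\mathcal S_4$ of a four-group in $\mathcal A_6$.

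So $N/S=T{:}\langle\sigma\rangle$ with $|T|=9$ or $3$. An automorphism of odd order of $V_i/Z\cong\mathbb F_4$ is a scalar $s_i$, and taking commutators gives the scalar $s_1s_2$ on $Z$. An element of odd order with $s_1=s_2=1$ centralizes $V_1$, so is trivial. This settles $McL$.

A Sylow 2-subgroup of $L_3(4)\subset PSU_4(3)$ is generated by two $2^4$'s, so we may take it to be $S$. The diagonal subgroup of $L_3(4)$ then acts non-trivially on $V_1/Z$, $V_2/Z$ and $Z$, which forces $s_1=s_2$. ∎

Recall that the transfer from $Y$ to $Y\times Y'$ is zero when $|Y'|$ is even. So for $Y\subset X$, $\phi\in H^*(Y)$ and $A\subset X$ elementary abelian, the double coset formula becomes
$$(tr_Y^X\phi)|_A=\sum_{gY\,:\,A\subset gYg^{-1}}({}^g\phi)|_A.\tag{1.3}$$
In particular, transfer carries $\mathrm{rad}(Y)$ into $\mathrm{rad}(X)$.

Kernels, cokernels, dimensions and freeness of graded $P$-modules are unaffected by extending scalars. **In §§2–5 the coefficients are $k=\mathbb F_4$**, and all group actions and Steenrod operations are extended $k$-linearly.

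## §2 The Structure of $H^*(S)$

Let $x,y\in H^1(S/Z)$ and $z\in H^1(Z)$ be the homomorphisms $a,b,c$ to $k$. Let $\bar x,\bar y,\bar z$ be the homomorphisms $a^2,b^2,c^2$. Then $\sigma$ exchanges barred and unbarred letters, $Sq^1x=\bar x^2$, $Sq^1\bar x=x^2$, and similarly for $y$ and $z$. The spectral sequence of $Z\to S\to S/Z$ has $E_2=k[x,\bar x,y,\bar y,z,\bar z]$. Put
$$v=z^4,\qquad \bar v=\bar z^4,\qquad \Lambda=k[v,\bar v],\qquad u=\bar xz^2+y\bar z^2,\qquad \bar u=x\bar z^2+\bar yz^2.$$

LEMMA 2.1: *$E_4=E_\infty$ is a free $\Lambda$-module. A basis, permuted by $\sigma$, is the following, where $i,j\ge1$ and $m\in\{1,z^2,\bar z^2,z^2\bar z^2\}$:*

* *(a)* $\eta=x\bar y,\quad \bar\eta=\bar xy,\quad \beta=x^2\bar y,\quad \bar\beta=\bar x^2y,\quad \alpha=\eta\bar u=\bar\eta u$;
* *(b)* $1,\ u,\ \bar u$;
* *(c₁)* $x^i,\ \bar x^i,\ x^i\bar u,\ \bar x^iu,\ x^i\bar x^jm$;
* *(c₂)* $y^i,\ \bar y^i,\ y^iu,\ \bar y^i\bar u,\ y^i\bar y^jm$.

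PROOF: The group law gives $d_2z=xy$ and $d_2\bar z=\bar x\bar y$. These form a regular sequence, so
$$E_3=R[z^2,\bar z^2],\qquad R=k[x,\bar x,y,\bar y]/(xy,\bar x\bar y).$$
Transgression commutes with $Sq^1$, so
$$d_3z^2=r=x^2\bar y+\bar xy^2,\qquad d_3\bar z^2=\bar r=\bar x^2y+x\bar y^2.$$
Thus $E_4$ is $\Lambda$ tensored with the homology of the Koszul complex $Rz^2\bar z^2\to Rz^2\oplus R\bar z^2\to R$.

Write $R=R'\oplus R''$, where $R'=k[x,\bar y]+k[\bar x,y]$ and $R''$ is spanned by the monomials $x^i\bar x^j$, $y^i\bar y^j$ with $i,j\ge1$. Both $r$ and $\bar r$ annihilate $R''$, which contributes the classes involving $m$.

Both $r$ and $\bar r$ also preserve $R'$. On polynomials in $x,\bar y$ without constant term they act as $\eta x$ and $\eta\bar y$. On those in $\bar x,y$ they act as $\bar\eta y$ and $\bar\eta\bar x$. The homology for $R'$ is therefore as follows.

* At the right end, the mixed monomials of degree at least 4 are boundaries, as are $r$ and $\bar r$. This leaves $1$, the pure powers, and $\eta,\bar\eta,\beta,\bar\beta$.
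* In the middle, the cycles are $k[x,\bar y]\bar u\oplus k[\bar x,y]u$. The boundaries are spanned by $d_3(z^2\bar z^2)=\eta\bar u+\bar\eta u$ and by the multiples of $\eta\bar u$ and $\bar\eta u$ by monomials of positive degree. This leaves $u,\bar u,x^i\bar u,\bar y^i\bar u,\bar x^iu,y^iu$ and $\alpha$.
* At the left end there are no cycles.

This proves that the list is a basis of $E_4$.

Now restrict to the spectral sequence of $Z\to V_1\to V_1/Z$. It collapses, with $E_2=k[x,\bar x,z,\bar z]$, and restriction sets $y=\bar y=0$. The classes (a) and (c₂) map to zero, while (b) and (c₁) map to a $\Lambda$-basis of
$$\bar B_1=\Lambda[x,\bar x]\,(1,\ \bar xz^2,\ x\bar z^2,\ x\bar xz^2\bar z^2).$$
The symmetric statement holds for $V_2$, with image $\bar B_2$. So the joint kernel of the two restrictions is spanned over $\Lambda$ by (a), and lies in columns 2 and 3. The image of a later differential would lie in this kernel and in columns $\ge4$. Hence $E_4=E_\infty$. ∎

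Let $B_i=H^*(V_i)^S$. Let $I\subset B_1\oplus B_2$ be the image of $H^*(S)$, so that $I\cong H^*(S)/\mathrm{rad}(S)$, and put $\mathcal C=(B_1\oplus B_2)/I$.

PROPOSITION 2.2: *As $N/S$-modules,*
$$\mathrm{rad}(S)=\Lambda(\eta,\bar\eta,\beta,\bar\beta,\alpha),\qquad \mathcal C\cong\Lambda(1,u,\bar u).$$
*A class in $H^{4n}(S)$ acts on both through its restriction to $Z$, which lies in $\Lambda$. The map $B_1\to\mathcal C$ is onto. The even-degree part of $\mathcal C$ is identified with $\Lambda$ by $(f_1,f_2)\mapsto f_1|_Z+f_2|_Z$.*

PROOF: We first show that $\mathrm{gr}\,B_1=\bar B_1$. The inclusion $\supset$ follows from 2.1. The group $S$ acts on $H^*(V_1)=k[x,\bar x,z,\bar z]$ by $z\mapsto z+bx$, $\bar z\mapsto\bar z+b^2\bar x$, for $b\in\mathbb F_4$. Let $F=F_n+F_{n-1}+\cdots$ be invariant, where $F_j$ has degree $j$ in $z,\bar z$.

Note that $b^4=b$, and that $b$ and $b^2$ are linearly independent functions on $\mathbb F_4$. Invariance in degree $n-1$ gives $\partial F_n/\partial z=\partial F_n/\partial\bar z=0$, so $F_n$ is a polynomial in $x,\bar x,z^2,\bar z^2$. Invariance in degree $n-2$ then gives
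$$x^2\frac{\partial F_n}{\partial(z^2)}=\bar x\frac{\partial F_{n-1}}{\partial\bar z},\qquad \bar x^2\frac{\partial F_n}{\partial(\bar z^2)}=x\frac{\partial F_{n-1}}{\partial z}.$$
So $\bar x$ divides $\partial F_n/\partial(z^2)$ and $x$ divides $\partial F_n/\partial(\bar z^2)$. This says that $F_n\in\bar B_1$. In the same way $\mathrm{gr}\,B_2=\bar B_2$.

By the proof of 2.1, the map $E_\infty\to\bar B_1\oplus\bar B_2$ has kernel spanned by (a). The basis elements that are non-zero on both sides are those in (b). So the cokernel is $\Lambda(1,u,\bar u)$, and $\bar B_1$ maps onto it.

Each element of (a) is a multiple of $x\bar y$ or $\bar xy$, and these two classes of $H^2(S)$ vanish on $V_1$ and $V_2$. So the whole kernel lifts to $\mathrm{rad}(S)$. It follows that the kernel and cokernel above are $\mathrm{gr}\,\mathrm{rad}(S)$ and $\mathrm{gr}\,\mathcal C$. In each of them the degree modulo 4 determines the column. Hence $\mathrm{rad}(S)$ and $\mathcal C$ are canonically equal to their associated graded modules, and all the assertions follow. ∎

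For a graded $k\langle\sigma\rangle$-module $Y$, put $\hat H(Y)=Y^\sigma/(1+\sigma)Y$, and write $p(\cdot)$ for Poincaré series. A short exact sequence of modules gives an exact triangle on $\hat H$, so $p(\hat H(Y))$ is subadditive, coefficient by coefficient.

The monomial $k$-basis of $E_\infty$ from 2.1 is permuted by $\sigma$. Its fixed elements are the products of a power of $v\bar v$ with one of
$$1,\quad \alpha,\quad (x\bar x)^i,\quad (y\bar y)^i,\quad (x\bar x)^iz^2\bar z^2,\quad (y\bar y)^iz^2\bar z^2\qquad(i\ge1).$$
This basis splits into bases of $\mathrm{gr}\,\mathrm{rad}(S)$ and $\mathrm{gr}\,I$. Therefore
$$p(\hat H(H^*(S)))\le p(\hat H(\mathrm{rad}(S)))+p(\hat H(I))\le h(t):=\frac1{1-t^8}\Big(1+t^5+\frac{2t^2(1+t^4)}{1-t^2}\Big).\tag{2.3}$$

## §3 The Passage from $S$ to $H$

Let $e\in H^1(H)$ be the class with kernel $S$. On $W_1$ take the coordinates $\xi=a$, $\zeta=c$ and $e$. On $W_2$ take $\xi=b$, $\zeta=c$ and $e$. The automorphism $(a,b,c)\mapsto(b,a,c+ab)$ of $S$ commutes with $\sigma$ and exchanges these two pictures.

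Let $\omega\in\mathbb F_4-\mathbb F_2$. The elements $(0,0,\omega)$, $(0,1,0)$, $(\omega,0,0)$ normalize $W_1$ and act by $\zeta\mapsto\zeta+e$, $\zeta\mapsto\zeta+\xi$, $\xi\mapsto\xi+e$ respectively. They generate the unitriangular group, whose ring of invariants is $k[e,q,\nu]$ with
$$q=\xi(\xi+e),\qquad \nu=\zeta(\zeta+e)(\zeta+\xi)(\zeta+\xi+e).$$
The same holds for $W_2$. Two such invariants agree on $W_1\cap W_2=\{\xi=0\}$ exactly when they are congruent modulo $q$. So any family on $H$ gives, on $W_1$ and $W_2$, an element of
$$\Gamma=k[e,q_1,q_2,\nu]/(q_1q_2)\subset H^*(W_1)\oplus H^*(W_2),\qquad q_1=(q,0),\quad q_2=(0,q).$$
Let $\rho\colon H^*(H)\to\Gamma$ be restriction. Let $\Gamma_0$ be the span of all monomials except the odd powers of $\nu$. Then
$$p(\Gamma_0)=\frac1{(1-t)(1-t^4)}\Big(1+\frac{2t^2}{1-t^2}\Big)-\frac{t^4}{1-t^8}=\frac{h(t)}{1-t}.\tag{3.1}$$

LEMMA 3.2: *The image of $\rho$ contains $\Gamma_0$. Every element of $e\Gamma$ is the image of a class which vanishes on $V_1$ and $V_2$.*

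PROOF: Put $Q_0=V_1\langle\sigma\rangle$ and $Q=Q_0\langle(0,1,0)\rangle$. In $H/V_1\cong D_8$, the group $Q/V_1$ is the centralizer of $\sigma$. So $Q$ has index two in $H$, and it contains $W_1$ and $W_2$ but not $V_2$.

Let $\chi$ be the sign character $(a,0,c)\mapsto(-1)^{\mathrm{Tr}(\omega c)}$ of $V_1$. For $X=Q_0,Q,H$, let $w_X$ be the top Stiefel–Whitney class of $\mathrm{Ind}_{V_1}^X\chi$. Since $Q_0=V_1W_1$, we have $w_{Q_0}|_{W_1}=\zeta(\zeta+e)$.

Consider any real representation of $Q$ of dimension $4n$ in which the central element $(0,0,1)$ acts as $-1$. Its constituents on $W_i$ are among the four linear factors of $\nu$, and $N_Q(W_i)$ permutes these transitively. So its top class restricts to $\nu^n$. In particular $w_Q$ and its $H$-conjugate both restrict to $\nu$ on each $W_i$, and
$$\rho(w_H)=\nu^2.$$

Let $\ell\in H^1(Q)$ vanish on $Q_0$ and take the value 1 on $(0,1,0)$. The sum of $\ell$ and its $H$-conjugate is $e|_Q$. By (1.3), the class $\theta_n=tr_Q^H(\ell w_Q^n)$ vanishes on $V_1$ and $V_2$, and
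$$\rho(\theta_n)=e\nu^n\qquad(n\ge0).$$

No conjugate of $Q_0$ contains $W_2$, and $W_1\subset gQ_0g^{-1}$ exactly when $g\in Q$. Also $\zeta(\zeta+e)+(\zeta+\xi)(\zeta+\xi+e)=q$. So (1.3) gives
$$\rho\big(tr_{Q_0}^H(w_{Q_0}\cdot w_Q^n|_{Q_0})\big)=q_1\nu^n\qquad(n\ge0).$$
By symmetry $q_2\nu^n$ is in the image too.

Every monomial in $\Gamma_0$ is a product of the elements obtained. Every monomial in $e\Gamma$ is such a product with a factor $\rho(\theta_n)$. ∎

PROPOSITION 3.3:

*(1) Restriction maps $\mathrm{rad}(H)$ isomorphically onto $(1+\sigma)\,\mathrm{rad}(S)$.*

*(2) A family $(f_A)$ on $H$ comes from a class in $H^*(H)$ if and only if $(f_{V_1},f_{V_2})\in I$.*

PROOF: Let $M=H^*(H)/tr_S^H(H^*(S))$. By (1.3), $\rho$ factors through $M$. By the Gysin sequence, the kernel of restriction to $S$ is $eH^*(H)$, so restriction embeds $M/eM$ in $\hat H(H^*(S))$. Using (3.1), 3.2 and (2.3), we get
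$$\frac{h(t)}{1-t}\le p(\mathrm{im}\,\rho)\le p(M)\le\frac{p(M/eM)}{1-t}\le\frac{p(\hat H(H^*(S)))}{1-t}\le\frac{h(t)}{1-t}.$$
So equality holds throughout, and also in (2.3). This has three consequences.

* (i) The kernel of $\rho$ is the image of $tr_S^H$.
* (ii) Every $\sigma$-invariant class in $H^*(S)$ extends to $H$.
* (iii) The connecting map $\hat H(I)\to\hat H(\mathrm{rad}(S))$ is zero. Hence $H^*(S)^\sigma\to I^\sigma$ is onto, and $\mathrm{rad}(S)\cap(1+\sigma)H^*(S)=(1+\sigma)\,\mathrm{rad}(S)$.

(1) By (i), an element of $\mathrm{rad}(H)$ has the form $tr_S^H\phi$. Its restriction $(1+\sigma)\phi$ lies in $(1+\sigma)\,\mathrm{rad}(S)$ by (iii). If this restriction is zero, then $\phi$ extends to $H$ by (ii), and so $tr_S^H\phi=0$. Surjectivity follows by transferring $\mathrm{rad}(S)$.

(2) The condition is clearly necessary. If it holds, then $(f_{V_1},f_{V_2})\in I^\sigma$, and by (iii) and (ii) this pair comes from $H^*(H)$. After subtracting, we may assume $f_{V_1}=f_{V_2}=0$. Then $(f_{W_1},f_{W_2})\in\Gamma$ vanishes on setting $e=0$. Since $q$ and $\nu$ remain algebraically independent when $e=0$, the pair lies in $e\Gamma$. Now apply 3.2, recalling that a family on $H$ is determined on $V_1,V_2,W_1,W_2$. ∎

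## §4 The Determination of $H^*(McL)$ and $H^*(PSU_4(3))$

On $V_i$, the representation of degree 22 contains each non-trivial character $(22-6)/16=1$ time. Its Stiefel–Whitney classes $d_8=w_8$ and $d_{12}=w_{12}$ therefore restrict to the Dickson invariants. On $Z$ its total class is $(1+z\bar z+z^3+\bar z^3)^4$, so
$$d_8|_Z=v\bar v,\qquad d_{12}|_Z=v^3+\bar v^3.$$
Thus $\Lambda$ is free over $P$ (now with coefficients in $k$) on $1,v,\bar v,v^2,\bar v^2,v^3$.

Put $D_i=H^*(V_i)^L\subset B_i$. We need the kernel and cokernel of $H^*(G)\to D_1\oplus D_2$. By 1.1 the kernel is $\mathrm{rad}(G)$. We write $\mathrm{Tr}$ for the sum over the elements of $N/S$. Since $|T|$ is odd, $\mathrm{Tr}(Y)=(1+\sigma)Y^T$ for every $N/S$-module $Y$.

LEMMA 4.1: *The sequence $H^*(G)\to D_1\oplus D_2\to\mathcal C$ is exact.*

PROOF: The composite is zero, since restriction factors through $S$. Suppose $(f_1,f_2)\in D_1\oplus D_2$ lies in $I$. Then $f_1|_Z=f_2|_Z$, so by 1.1 the pair extends to a family on $G$. By 3.3(2), some $\phi\in H^*(H)$ realizes this family on the subgroups of $H$. In formula (1.3) for $(tr_H^G\phi)|_{V_i}$, every term equals $f_i$. The number of terms is the number of fixed points of $V_i$ on $G/H$, which is odd. ∎

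LEMMA 4.2: *Restriction maps $\mathrm{rad}(G)$ isomorphically onto $(1+\sigma)\,\mathrm{rad}(S)^T$.*

PROOF: Since $|G:H|$ is odd, 3.3(1) shows that restriction is injective on $\mathrm{rad}(G)$. Its image consists of $T$-invariant elements of $(1+\sigma)\,\mathrm{rad}(S)$. Summing such an element over $T$ shows that it lies in $\mathrm{Tr}(\mathrm{rad}(S))$.

Conversely, let $\kappa\in\mathrm{rad}(S)$, so that $tr_S^G\kappa\in\mathrm{rad}(G)$. Its restriction to $S$ is a sum, over double cosets $SgS$, of transfers from $Y=S\cap gSg^{-1}$.

* If $Z\not\subset Y$, then $YZ$ is the direct product of $Y$ with a non-trivial subgroup of $Z$. The transfer is zero.
* If $Z\subset Y$ but $Z\ne gZg^{-1}$, then $Y$ centralizes a non-central involution of $gSg^{-1}$. So $Y$ is elementary abelian, and ${}^g\kappa$ vanishes on it.

The remaining terms have $g\in N_G(Z)=N$, and they add up to $\mathrm{Tr}(\kappa)$. ∎

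It remains to list invariants. By 1.2, the group $T$ acts with the following weights, and barred elements have the inverse weights.

| element | $v$ | $\beta$ | $\eta$, $u$ | $\alpha$ |
|---|---|---|---|---|
| weight | $s_1s_2$ | $(s_1s_2)^{-1}$ | $s_1/s_2$ | $1$ |

*The kernels.* For $McL$, the module $\mathrm{rad}(S)^T$ has $P$-basis
$$v\beta,\ \ \bar v\bar\beta,\qquad \bar v^2\beta,\ \ v^2\bar\beta,\qquad \alpha,\ \ v^3\alpha.$$
For $PSU_4(3)$ we must add $\eta,\ \bar\eta,\ v^3\eta,\ \bar v^3\bar\eta$. Now apply $1+\sigma$, remembering that $\sigma\alpha=\alpha$. By 4.2, $\mathrm{rad}(McL)$ is free over $P$ on
$$a_7=v\beta+\bar v\bar\beta,\qquad a_{11}=\bar v^2\beta+v^2\bar\beta,\qquad a_{17}=(v^3+\bar v^3)\alpha.$$
Likewise $\mathrm{rad}(PSU_4(3))$ is free on these three classes together with
$$a_2=\eta+\bar\eta,\qquad a_{14}=v^3\eta+\bar v^3\bar\eta.$$

*The cokernels.* By 4.1 the cokernel is the image of $D_1\oplus D_2$ in $\mathcal C$. This image lies in $\mathcal C^N$, because $N$ normalizes both $V_i$. The even part of $\mathcal C^N$ is $\Lambda^N=P$, and it is hit by the pairs $(d|_{V_1},0)$ with $d\in P$. The odd part of $\mathcal C$ is $\Lambda(u,\bar u)$.

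For $McL$, the module $\Lambda(u,\bar u)$ has no non-zero $T$-invariants. So the cokernel is $P$, detected on $Z$. **This proves Theorem B.** ∎

For $PSU_4(3)$, the $T$-invariants of $\Lambda(u,\bar u)$ have $P$-basis $u,\bar u,v^3u,\bar v^3\bar u$. So the odd part of $\mathcal C^N$ is free on
$$\bar w_3=u+\bar u,\qquad b_{15}=v^3u+\bar v^3\bar u,$$
and it lies in $\mathrm{Tr}(\mathcal C)$. We finish by showing that $D_1$ hits all of $\mathrm{Tr}(\mathcal C)$.

Put $\bar S=S/V_1$. For $F\in B_1$ let $f=\sum_{g\in\mathcal A_6/\bar S}gF\in D_1$. Distinct conjugates of a four-group in $\mathcal A_6$ meet trivially, so $\bar S$ acts freely on the cosets lying outside $N/V_1$. Hence
$$f=\mathrm{Tr}(F)+\sum_{g\in\bar S}gF'$$
for some $F'\in H^*(V_1)$. By (1.3), the pair $(\sum_{g\in\bar S}gF',\,0)$ is the restriction of $tr_{V_1}^SF'$, so it lies in $I$. Thus $(f,0)$ and $(\mathrm{Tr}(F),0)$ have the same image in $\mathcal C$. Since $B_1\to\mathcal C$ is onto, all of $\mathrm{Tr}(\mathcal C)$ is hit. **This proves Theorem A.** ∎

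Theorem B identifies the ring $H^*(McL)/\mathrm{rad}$ with the fibre product $D_1\times_PD_2$. The series below also uses the result of [AM4] that $H^*(2^4)^{\mathcal A_7}$ is free over the Dickson algebra on generators of degrees $0,18,20,21,24,25,27,45$.

COROLLARY 4.3: *The Poincaré series of $H^*(McL)$ is*
$$\frac{2(1+t^{18}+t^{20}+t^{21}+t^{24}+t^{25}+t^{27}+t^{45})}{(1-t^8)(1-t^{12})(1-t^{14})(1-t^{15})}+\frac{t^7+t^{11}+t^{17}-1}{(1-t^8)(1-t^{12})}.$$ ∎

## §5 The Extension $3{\cdot}McL{:}2$

The normal subgroup of order 3 does not affect the cohomology, so we work with $\hat G=McL{:}2$ and $G=McL$. The classes $d_8,d_{12},e_1$ are defined on $\hat G$. Hence the spectral sequence of $G\to\hat G\to\mathbb Z/2$ is one of $P[e_1]$-modules.

The quotient $\mathbb Z/2$ fixes $P$. It also fixes $a_7,a_{11},a_{17}$, since each spans $\mathrm{rad}(G)$ in its degree. By Theorem B,
$$H^*(G)/(P\oplus\mathrm{rad}(G))\cong D_1^+\oplus D_2^+,$$
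where $D_i^+$ is the kernel of restriction from $D_i$ to $Z$, and $D_i=P\oplus D_i^+$. By the Frattini argument some element of $\hat G-G$ normalizes $H$. It exchanges $V_1$ and $V_2$, and hence $D_1^+$ and $D_2^+$. So this quotient is a free $k[\mathbb Z/2]$-module, and it splits off. Therefore
$$E_2^{0,*}\cong\mathrm{rad}(G)\oplus D_1,\qquad E_2^{>0,*}=P[e_1](1,a_7,a_{11},a_{17})e_1.$$
Theorem C now follows from

PROPOSITION 5.1: *This spectral sequence collapses at $E_2$.*

PROOF: The module $E_2^{>0,*}$ is free of rank 4 over $P[e_1]$. A non-zero differential would therefore leave $E_\infty^{>0,*}$ with rank at most 3. By the Gysin sequence, $E_\infty^{>0,*}$ is the associated graded module of $e_1H^*(\hat G)$. So it suffices to show that $e_1H^*(\hat G)$ has rank at least 4.

Let $A=\langle\tau\rangle\times A_0$, where $A_0$ is a four-group in $C_G(\tau)=M_{11}$. Four-groups in $M_{11}$ are self-centralizing, so $A$ is self-centralizing in $\hat G$. The group $W=N_{\hat G}(A)/A$ thus acts faithfully on $A$ and preserves $A_0=A\cap G$. Hence $|W|\le24$.

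The classes $d_8,d_{12}$ restrict to $A_0$ just as they do to $Z$. So $e_1,d_8,d_{12}$ form a system of parameters in $H^*(A)$, which has rank $1\cdot8\cdot12=96$ over $P[e_1]$. Hence $H^*(A)^W$ has rank at least 4.

By (1.3), the image of $H^*(\hat G)$ in $H^*(A)$ contains all the sums $\sum_{g\in W}g\phi$. These form a non-zero ideal of the domain $H^*(A)^W$. So the image has rank at least 4, and so does its product with $e_1$. ∎

## §6 Comparison with the Earlier Calculation

Nothing in this section is used above.

*The printed statements fail in degree 17.* The kernels and cokernels in Theorems A and B of [AM1] are zero in degrees congruent to 1 modulo 4. They would make $H^{17}(G)$ even-dimensional, whereas we have shown that its dimension is odd. In particular $H^{17}(McL;\mathbb F_2)=\mathbb F_2$, not $0$. Theorem C of [AM1] is likewise short by one in this degree.

*The source of the discrepancy.* By 2.2 and 3.3(1), $\mathrm{rad}(H)$ is free over $k[v+\bar v,v\bar v]$ on five generators, of degrees $2,3,6,7,9$. The last is $(v+\bar v)\alpha$, the transfer of $v\alpha$. Formula 2.1 of [AM1] lists only the first four, and $a_{17}$ is a multiple of the omitted one. With nothing available in degree 17, the Bockstein argument of [AM1] concludes that $(x_{18},0)$ is not a restriction from $McL$, where $x_{18}$ is the $\mathcal A_7$-invariant of degree 18. By Theorem B it is one.

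*An independent refutation.* Symonds [Sy] proved that, for every finite group $X$, the local cohomology $H^i_{\mathfrak m}(H^*(X))$ vanishes in degrees greater than $-i$. Suppose that either printed sequence were exact, with kernel $K$, image $J$ and cokernel $C$.

The rings of invariants are Cohen–Macaulay of dimension 4 [AM4], so $H^2_{\mathfrak m}(C)$ embeds in $H^3_{\mathfrak m}(J)$. Since $K$ has dimension 2, $H^3_{\mathfrak m}(H^*(G))$ maps onto $H^3_{\mathfrak m}(J)$. A free $P$-generator of $C$ in degree 18 makes $H^2_{\mathfrak m}(C)$ non-zero in degree $18-8-12=-2$. So $H^3_{\mathfrak m}(H^*(G))$ would be non-zero in degree $-2>-3$, contradicting Symonds' theorem.

*Agreement with machine data.* Green and King [GK] tabulate the top non-zero degrees $a^i$ of the local cohomology for $S$ and $H$. For $S$ they find $a^2=-3$ and $a^3=-5$. These are the values $5-8$ and $3-8$ given by the generators $\alpha$ and $u$ in 2.2. For $H$ they find $a^2=-3$, which is the value $9-12$ given by the omitted generator.
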